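\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=2cm,bottom=2cm,heightrounded]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{sectsty}
\sectionfont{\centering}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Fac}[Theo]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ass}[Theo]{Assumption}
\newtheorem{Rem}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rp}[2]{\langle #1,#2\rangle_{\RR}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\title{\textbf{A short proof of the rate of mixing theorem\\ for operators on Hilbert spaces}}
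\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Devinck's theorem on Hilbert space operators with a spanning $\alpha$-H\"olderian $\TT$-eigenvector field: for the associated Gaussian measure, the correlations between two classes of regular functions decay like $n^{-\alpha}$. The proof rests on one estimate for bilinear forms, applied $k$ times on the $k^{th}$ Wiener chaos. It requires no normalization of the field, and it gives the better rate $n^{-k\alpha}$ on that chaos.
\end{abstract}

\noindent Mathematics Subject Classification (2020) codes: 37A25, 47A16, 60G15

\section{Introduction}

This paper is about the speed at which a bounded linear operator $T$ on a complex separable Hilbert space $\cH$ mixes a Gaussian measure. Bayart and Grivaux \cite{BG} showed that such a measure can be built from the eigenvectors of $T$ with unimodular eigenvalues, as soon as there are enough of them. We begin with the quantities to be estimated.

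\begin{Def}
Let $m$ be a $T$-invariant Borel probability measure on $\cH$. For real-valued $f,g\in L^2(m)$, the \textit{correlation of order $n$} is
$$
\cI_n(f,g):=\int_\cH f(T^nz)\,g(z)\,dm(z)-\int_\cH f\,dm\int_\cH g\,dm .
$$
The operator $T$ is \textit{strongly mixing} if $\cI_n(f,g)\to0$ for all such $f$ and $g$.
\end{Def}

\noindent By invariance and the Cauchy--Schwarz inequality, we always have
\begin{equation}\label{trivial}
|\cI_n(f,g)|\le \|f\|_{L^2(m)}\,\|g\|_{L^2(m)}.
\end{equation}

Devinck \cite{D} proved that no rate of decay holds on the whole of $L^2(m)$. His main result \cite[Theorem 5.19]{D} is a positive one: if the eigenvectors are parametrized by an $\alpha$-H\"olderian field $E$, then
$$
|\cI_n(f,g)|\le C'(E)\,n^{-\alpha}\,\|f\|_\cX\,\|g\|_\cY
$$
for two spaces $\cX$ and $\cY$ defined through the Wiener chaos decomposition. Rates of mixing on Banach spaces were later obtained by Bayart \cite{B} for factors of Bernoulli shifts, and by Mau and Privault \cite{MP} for infinitely divisible measures. These works deal with other measures and other classes of functions, and we know of no proof of Devinck's theorem besides the original one.

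Our aim is to give a simpler proof. We keep from \cite{D} the plan of working in one chaos at a time. We also keep the translation by half a period, a classical way of bounding Fourier coefficients \cite[Chapter I]{K} which is used in \cite[Proposition 2.9 and Lemma 5.9]{D}. The new point is that this translation bounds $\int b(T^nz,z)\,dm(z)$ by $Cn^{-\alpha}\|b\|$ for all bilinear forms $b$ at once, and that a bound of this kind can be iterated. It replaces the chain of estimates 5.9--5.13 of \cite{D}, on the correlations of $\|\cdot\|^2$, on weighted sums of orbit norms, on the moments of $m$ and on the chaos coefficients. The idea of controlling the $k^{th}$ chaos by the $k^{th}$ power of a norm of the cross-covariance is familiar in finite dimensions; see Arcones \cite[Lemma 1]{A}.

Throughout, $\langle u,v\rangle$ is linear in $v$, and $\rp{u}{v}:=\mathfrak{Re}\langle u,v\rangle$. Multilinear forms are real-valued and $\RR$-linear in each variable. The norm of such a form is the supremum of its absolute value when each variable ranges over the unit ball. We write $\mu$ for the normalized Lebesgue measure on the unit circle $\TT$.

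Section 2 describes the measure and proves the bilinear estimate (Proposition \ref{bilinear}). Section 3 recalls the chaos decomposition and defines $\cX$ and $\cY$. In Section 4 we iterate the estimate (Proposition \ref{chaos}) and deduce the theorem (Theorem \ref{main}). No result of \cite{D} is used. We rely only on the existence of the Gaussian measure and on the standard orthogonal basis of $L^2(m)$ (Facts \ref{measure} and \ref{basis}).

\section{The Gaussian measure and the basic estimate}

\subsection{The setting}

\begin{Def}
A \textit{$\TT$-eigenvector field} for $T$ is a bounded map $E:\TT\to\cH$ with $TE(\lambda)=\lambda E(\lambda)$ for all $\lambda\in\TT$. It is \textit{$\mu$-spanning} if the vectors $E(\lambda)$, $\lambda\in A$, span a dense subspace of $\cH$ whenever $\mu(A)=1$. We put $\|E\|_\infty:=\sup_{\lambda\in\TT}\|E(\lambda)\|$.
\end{Def}

\noindent The following hypothesis, which is that of \cite{D}, is in force from now on.

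\begin{Ass}\label{holder}
The operator $T$ has a $\mu$-spanning $\TT$-eigenvector field $E$, and for some $\alpha\in(0,1]$ and $C(E)>0$,
$$
\|E(e^{i\theta})-E(e^{i\theta'})\|\le C(E)\,|\theta-\theta'|^\alpha\qquad\text{for all }\theta,\theta'\in[0,2\pi).
$$
\end{Ass}

\noindent Note that this allows $E$ to have a jump at $\lambda=1$.

A Borel probability measure on $\cH$ is \textit{Gaussian} if, for each $x\in\cH$, the real and imaginary parts of $\langle x,\cdot\rangle$ are independent centred Gaussian variables of equal variance. The operator
$$
Rx:=\int_\TT\langle E(\lambda),x\rangle\, E(\lambda)\,d\mu(\lambda)
$$
is positive and has finite trace $\int_\TT\|E\|^2\,d\mu$. It is injective because $E$ is $\mu$-spanning. Every positive trace class operator is the covariance of a unique Gaussian measure \cite[Chapter 5]{BM}, so we have the following.

\begin{Fac}\label{measure}
There is a unique Gaussian measure $m$ on $\cH$ such that, for all $x\in\cH$,
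\begin{equation}\label{variance}
\int_\cH\rp{x}{z}^2\,dm(z)=\frac12\langle Rx,x\rangle=\frac12\int_\TT|\langle x,E(\lambda)\rangle|^2\,d\mu(\lambda).
\end{equation}
\end{Fac}

\noindent This is the measure of \cite{BG} and \cite{D}. It is $T$-invariant, since the last integral is unchanged when $x$ is replaced by $T^*x$.

\subsection{An estimate for bilinear forms}

A multilinear form on $\cH$ is \textit{of finite type} if it is a finite sum of products $\rp{x_1}{\cdot}\cdots\rp{x_k}{\cdot}$, with one factor for each variable. For $n\ge1$, let $\tau_n$ be the smallest constant such that
\begin{equation}\label{tau}
\bigg|\int_\cH b(T^nz,z)\,dm(z)\bigg|\le\tau_n\,\|b\|\qquad\text{for every bilinear form $b$ of finite type.}
\end{equation}
(This is the trace norm of $T^nR$, although we shall not need that description.)

\begin{Prop}\label{bilinear}
For every $n\ge1$, we have $\tau_n\le 2\pi^\alpha\,C(E)\,\|E\|_\infty\,n^{-\alpha}$.
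\end{Prop}

\begin{proof}
Since $\int_\TT\rp{x}{\omega u}^2\,d\mu(\omega)=\frac12|\langle x,u\rangle|^2$, formula \eqref{variance} says that the identity
$$
\int_\cH q(z)\,dm(z)=\int_\TT\int_\TT q\big(\omega E(\lambda)\big)\,d\mu(\lambda)\,d\mu(\omega)
$$
holds for $q=\rp{x}{\cdot}^2$. By polarization, it holds for every finite sum of products $\rp{x}{\cdot}\rp{y}{\cdot}$. The function $q(z)=b(T^nz,z)$ is such a sum when $b$ is of finite type, so
\begin{equation}\label{representation}
\int_\cH b(T^nz,z)\,dm(z)=\int_\TT\int_\TT b\big(\omega\lambda^nE(\lambda),\,\omega E(\lambda)\big)\,d\mu(\lambda)\,d\mu(\omega).
\end{equation}
Put $F(\lambda):=E(e^{i\pi/n}\lambda)$. The substitution $\lambda\mapsto e^{i\pi/n}\lambda$ turns $\lambda^n$ into $-\lambda^n$, and hence the integrand into $-b(\omega\lambda^nF,\omega F)$. Averaging the two expressions, we get
$$
\int_\cH b(T^nz,z)\,dm(z)=\frac12\int_\TT\int_\TT\Big[b\big(\omega\lambda^n(E-F),\omega E\big)+b\big(\omega\lambda^nF,\omega(E-F)\big)\Big]\,d\mu(\lambda)\,d\mu(\omega).
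$$
Therefore $\tau_n\le\|E\|_\infty\int_\TT\|E-F\|\,d\mu$. At $\lambda=e^{i\theta}$ with $0\le\theta<2\pi-\pi/n$, we have $\|E-F\|\le C(E)(\pi/n)^\alpha$. The remaining arc has measure $1/(2n)$, and there $\|E-F\|\le C(E)(2\pi)^\alpha$. Each of the two arcs thus contributes at most $C(E)(\pi/n)^\alpha$ to the integral.
\end{proof}

\section{Wiener chaos decomposition of $L^2_\RR(m)$}

\subsection{Wick products}

Let $(e_j)_{j\ge1}$ be an orthonormal basis of $\cH$ made of eigenvectors of $R$. Set $\mathfrak{e}_j:=e_j$ and $\mathfrak{e}_{-j}:=ie_j$. Then $(\mathfrak{e}_j)_{j\in\ZZ^*}$, where $\ZZ^*=\ZZ\setminus\{0\}$, is an orthonormal basis for $\rp{\cdot}{\cdot}$. The coordinates $\xi_j:=\rp{\mathfrak{e}_j}{\cdot}$ generate the Borel $\sigma$-algebra, and by \eqref{variance} they are independent nondegenerate Gaussian variables.

For a centred Gaussian variable $\eta$, put $W(\eta):=\exp\big(\eta-\frac12\int\eta^2\,dm\big)$. The \textit{Wick product} is the polynomial
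$$
\wick{\xi_{i_1}\cdots\xi_{i_k}}\;=\;\frac{\partial^k}{\partial s_1\cdots\partial s_k}\bigg|_{s=0}W(s_1\xi_{i_1}+\dots+s_k\xi_{i_k}),
$$
the empty product being $1$. Equivalently, it is $\xi_{i_1}\cdots\xi_{i_k}$ minus its orthogonal projection onto the polynomials of lower degree \cite[Chapter 3]{J}. The next statement is the completeness of the products of Hermite polynomials \cite[Chapters 2 and 3]{J}.

\begin{Fac}\label{basis}
The functions $\wick{\xi_{i_1}\cdots\xi_{i_k}}$, with $k\ge0$ and $i_1\le\dots\le i_k$, form an orthogonal basis of the space $L^2_\RR(m)$ of real-valued square-integrable functions.
\end{Fac}

\noindent Their correlations are given by Wick's classical formula \cite[Chapter 3]{J}, whose proof we include.

\begin{Lem}\label{wickformula}
Let $c_n(i,j):=\int_\cH\xi_i(T^nz)\,\xi_j(z)\,dm(z)$, and let $\mathfrak{S}_k$ be the symmetric group. Then
$$
\int_\cH\big(\wick{\xi_{i_1}\cdots\xi_{i_k}}\big)(T^nz)\,\big(\wick{\xi_{j_1}\cdots\xi_{j_\ell}}\big)(z)\,dm(z)=
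\begin{cases}
\displaystyle\sum_{\sigma\in\mathfrak{S}_k}\prod_{r=1}^kc_n(i_r,j_{\sigma(r)})&\text{if }k=\ell,\\[2mm]
0&\text{if }k\ne\ell.
\end{cases}
$$
\end{Lem}

\begin{proof}
Let $\eta=\sum_rs_r\xi_{i_r}$ and $\zeta=\sum_pt_p\xi_{j_p}$. The variable $\eta\circ T^n+\zeta$ is centred Gaussian, and $\eta\circ T^n$ has the same variance as $\eta$. Hence
$$
\int_\cH\big(W(\eta)\circ T^n\big)\,W(\zeta)\,dm=\exp\int_\cH(\eta\circ T^n)\,\zeta\,dm=\exp\sum_{r,p}s_rt_p\,c_n(i_r,j_p).
$$
Now compare the coefficients of $s_1\cdots s_k\,t_1\cdots t_\ell$. Differentiation under the integral is legitimate because Gaussian variables have exponential moments of all orders.
\end{proof}

\subsection{The spaces $\cX$ and $\cY$}

By Fact \ref{basis}, each $f\in L^2_\RR(m)$ is an orthogonal sum $f=\sum_{k\ge0}f_k$, where $f_0=\int f\,dm$ and, in $L^2(m)$,
\begin{equation}\label{truncation}
f_k=\lim_{N\to\infty}f_{k,N},\qquad f_{k,N}:=\sum_{0<|i_1|,\dots,|i_k|\le N}a_{i_1,\dots,i_k}\,\wick{\xi_{i_1}\cdots\xi_{i_k}}\,.
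\end{equation}
The coefficients are unique if we require them to be symmetric in the indices. They define a $k$-linear form
$$
\cB_{f_k}(u_1,\dots,u_k):=\sum_{i_1,\dots,i_k\in\ZZ^*}a_{i_1,\dots,i_k}\,\xi_{i_1}(u_1)\cdots\xi_{i_k}(u_k)
$$
on the vectors with finitely many nonzero coordinates. Its norm $\|\cB_{f_k}\|$ may be infinite, and $\|\cB_{f_0}\|=|f_0|$. When the norm is finite, the continuous extension of $\cB_{f_k}$ is the form used in \cite{D}, once $\cH$ is identified with $\ell_2(\ZZ^*,\RR)$ by means of the coordinates.

\begin{Def}[\cite{D}]
The spaces $\cX$ and $\cY$ consist of the functions in $L^2_\RR(m)$ for which, respectively,
$$
\|f\|_\cX:=\Big(\|f\|_{L^2(m)}^2+\sum_{k\ge0}\|\cB_{f_k}\|^2\Big)^{1/2}
\qquad\text{and}\qquad
\|g\|_\cY:=\|g\|_{L^2(m)}+\sup_{k\ge0}k!\,\|\cB_{g_k}\|
$$
are finite.
\end{Def}

\noindent For instance, $\cY$ contains the polynomials in the $\xi_j$. Further examples are given in \cite[Propositions 5.16 and 5.17]{D}.

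\section{Speed of mixing}

\subsection{Correlations in a fixed chaos}

\begin{Prop}\label{chaos}
Let $f,g\in L^2_\RR(m)$ and $k\ge1$. If $\cB_{f_k}$ and $\cB_{g_k}$ are bounded, then for every $n\ge1$,
$$
|\cI_n(f_k,g_k)|\le k!\,\tau_n^{\,k}\,\|\cB_{f_k}\|\,\|\cB_{g_k}\|.
$$
\end{Prop}

\begin{proof}
Replacing $f_k$ by $f_{k,N}$ amounts to composing each variable of $\cB_{f_k}$ with an orthogonal projection, which does not increase the norm. By \eqref{trivial} and \eqref{truncation}, we may therefore assume that $f_k$ and $g_k$ have finitely many nonzero coefficients, say $a_{i_1,\dots,i_k}$ and $a'_{j_1,\dots,j_k}$. Both forms are then of finite type on $\cH$. Lemma \ref{wickformula} and the symmetry of the coefficients give
\begin{align*}
\cI_n(f_k,g_k)&=k!\sum_{i_1,\dots,i_k}\ \sum_{j_1,\dots,j_k}a_{i_1,\dots,i_k}\,a'_{j_1,\dots,j_k}\prod_{r=1}^kc_n(i_r,j_r)\\
&=k!\int_{\cH^k}\cB_{f_k}(T^nz_1,\dots,T^nz_k)\,\cB_{g_k}(z_1,\dots,z_k)\,dm(z_1)\cdots dm(z_k).
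\end{align*}
The integrand is bilinear in each pair $(T^nz_r,z_r)$, so we can integrate one variable at a time. Precisely, set
$$
M_k(u_1,v_1,\dots,u_k,v_k):=\cB_{f_k}(u_1,\dots,u_k)\,\cB_{g_k}(v_1,\dots,v_k)
$$
and, for $r=k,\dots,1$,
$$
M_{r-1}(u_1,v_1,\dots,u_{r-1},v_{r-1}):=\int_\cH M_r(u_1,v_1,\dots,u_{r-1},v_{r-1},T^nz,z)\,dm(z).
$$
These forms are of finite type, and \eqref{tau}, applied to the last two variables of $M_r$, gives $\|M_{r-1}\|\le\tau_n\|M_r\|$. Since $\cI_n(f_k,g_k)=k!\,M_0$ and $\|M_k\|=\|\cB_{f_k}\|\,\|\cB_{g_k}\|$, the result follows.
\end{proof}

\subsection{Devinck's theorem}

\begin{Theo}\label{main}
Let $T$ be a bounded operator on $\cH$ with a $\mu$-spanning $\TT$-eigenvector field $E$ which is $\alpha$-H\"olderian as in Assumption \ref{holder}, and let $m$ be the associated Gaussian measure. Then for all $f\in\cX$, $g\in\cY$ and $n\ge1$,
$$
|\cI_n(f,g)|\le2\tau_n\,\|f\|_\cX\,\|g\|_\cY\le\frac{C'(E)}{n^\alpha}\,\|f\|_\cX\,\|g\|_\cY,
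$$
where $C'(E)=4\pi^\alpha\,C(E)\,\|E\|_\infty$.
\end{Theo}

\begin{proof}
The second inequality is Proposition \ref{bilinear}. If $\tau_n>1/2$, the first one follows from \eqref{trivial}. Suppose that $\tau_n\le1/2$. By Lemma \ref{wickformula} and the continuity given by \eqref{trivial}, we have $\cI_n(f,g)=\sum_{k\ge1}\cI_n(f_k,g_k)$. Moreover, $\|\cB_{f_k}\|\le\|f\|_\cX$ and $k!\,\|\cB_{g_k}\|\le\|g\|_\cY$. Proposition \ref{chaos} then yields
\[
|\cI_n(f,g)|\le\sum_{k\ge1}\tau_n^{\,k}\,\|f\|_\cX\,\|g\|_\cY\le2\tau_n\,\|f\|_\cX\,\|g\|_\cY.\qedhere
\]
\end{proof}

\begin{Rem}
The last step in \cite{D} sums a geometric series which converges only when $\int_\TT\|E\|^2\,d\mu<1$. One can arrange this by rescaling $E$, but doing so changes the measure $m$. The proof above needs no such normalization, because the ratio $\tau_n$ tends to zero.
\end{Rem}

\begin{Rem}
If $f_k=0$ or $g_k=0$ for each $1\le k<d$, the series starts at $k=d$, and the same proof gives $|\cI_n(f,g)|\le(2\tau_n)^d\,\|f\|_\cX\,\|g\|_\cY$. The speed is then $n^{-d\alpha}$. In particular, it is $n^{-2\alpha}$ as soon as one of the two functions is even.
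\end{Rem}

\subsection{The analytic case}

The regularity of $E$ enters the estimates only through $\tau_n$. The exponential rate of \cite[Theorem 5.22]{D} is therefore obtained in the same way.

\begin{Cor}
Suppose in addition that $E$ is analytic in a neighbourhood of $\TT$. Then there are $D(E)>0$ and $t\in(0,1)$ such that $|\cI_n(f,g)|\le D(E)\,t^n\,\|f\|_\cX\,\|g\|_\cY$ for all $f\in\cX$, $g\in\cY$ and $n\ge1$.
\end{Cor}

\begin{proof}
Write $E(\lambda)=\sum_{p\in\ZZ}\lambda^pu_p$, where $\|u_p\|\le Ms^{|p|}$ for some $M>0$ and $s\in(0,1)$, and expand the right-hand side of \eqref{representation}. After the substitution $\omega\mapsto\omega\lambda^{-q}$, the term of index $(p,q)$ is the integral of $b(\omega\lambda^{n+p-q}u_p,\omega u_q)$. Integration in $\lambda$ shows that it vanishes unless $q=p+n$. Hence
$$
\tau_n\le\sum_{p\in\ZZ}\|u_p\|\,\|u_{p+n}\|\le M^2\Big(n+\frac{1+s^2}{1-s^2}\Big)s^n,
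$$
and the first inequality of Theorem \ref{main} gives the conclusion for any $t\in(s,1)$.
\end{proof}

\end{document}
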